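\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\el}[2]{\langle#1;#2\rangle}

\begin{document}

\title{Two Generators for the Rule Algebra of Graph Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rule algebra of Double-Pushout (DPO) graph rewriting is finitely generated, and that commutators suffice to generate it: every rule is a linear combination of nested commutators of finitely many fixed rules. The result holds for directed and undirected multigraphs, with or without labels from a finite alphabet, and for hypergraphs of bounded arity. For graphs, the generators have at most seven vertices. We deduce that the whole algebra is generated by two elements, namely the vertex-counting observable and the Hamiltonian of a single stochastic rewriting system. Its image in the canonical representation is a simple domain on two generators, as is the Heisenberg-Weyl algebra. We also show that the DPO and Sesqui-Pushout rule algebras are isomorphic, so that both have these algebraic properties.
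\end{abstract}

\maketitle

\section*{Introduction}

Two rules of Double-Pushout (DPO) rewriting~\cite{EEPT} can usually be composed along many different overlaps. Summing over all of them gives the product of the \emph{rule algebra}. This algebra was introduced for multigraphs in~\cite{BDG,BDGH}, and was constructed for $\cM$-adhesive categories by Behr and Soboci\'nski~\cite{BS}. It contains the Hamiltonians and the pattern-counting observables of all stochastic rewriting systems, and their nested commutators govern the evolution of statistical moments.

The model for the construction is the Heisenberg-Weyl algebra, in which every operator is built from one creator and one annihilator. One would like to know whether graph rewriting has a similar supply of elementary operators. The structure theory of Behr, Danos, Garnier and Heindel~\cite{BDGH} is the closest earlier work. It gives a Poincar\'e-Birkhoff-Witt theorem for the algebra of rule diagrams, with infinitely many generators, and studies the vertex, loop and edge subalgebras as an ansatz for generators of the rule algebra. Mjolsness~\cite{Mj} computed the commutator of two arbitrary graph grammar operators. Later work extended the construction to other semantics~\cite{B19,BHK} and developed its Hopf-algebraic and categorical aspects~\cite{BK,BMZ}. To our knowledge, it has remained unknown whether finitely many generators suffice.

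There are two obstacles. Every rule occurs as \emph{one summand} in a product of elementary rules, but the algebra has no operation that selects a summand. Moreover, there are no spare labels with which to mark an intended overlap, since any marker may already occur in the rule that is to be built.

In this paper we:
\begin{itemize}[label=$\triangleright$]
\item prove that the rule algebra of graphs is finitely generated, even as a Lie algebra (Theorem~\ref{thm:main});
\item construct one stochastic rewriting system whose Hamiltonian, together with the vertex count, generates every rule under commutators (Theorem~\ref{thm:two});
\item show that the canonical representation is irreducible, with image a simple domain (Theorem~\ref{thm:simple});
\item give an explicit isomorphism between the DPO and the Sesqui-Pushout (SqPO) rule algebras (Theorem~\ref{thm:sqpo}).
\end{itemize}

For a \emph{fixed} number of oscillators, generation results are classical: see~\cite{LB} for polynomial Hamiltonians and~\cite{Wa,LS} for invariant differential operators. Presentations independent of the number $n$ of sites are known when each site carries one oscillator~\cite{EKR}, a setting that corresponds to graphs having only loops. Such uniformity can fail. On $n$ qubits, permutation-invariant $k$-body Hamiltonians do not generate all traceless permutation-invariant ones unless $k\geq n-1$~\cite{KLC}. Our generators work for all numbers of vertices at once. The one substantial outside ingredient is a finiteness theorem for Poisson brackets~\cite{BEG,ES}, which we use only for rules of bounded vertex number.

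\textbf{Structure of the paper.} Section~\ref{sec:bg} introduces coordinates on the rule algebra and proves some technical lemmas. Section~\ref{sec:fg} contains the proof of finite generation. Section~\ref{sec:two} reduces the number of generators to two, and treats the canonical representation and SqPO rewriting. Section~\ref{sec:concl} lists what remains open.

\section{Background: graphs and their rule algebras}\label{sec:bg}

\begin{defi}
A \emph{signature} $\Sigma$ consists of a non-empty set of vertex labels and a set of edge labels. Each edge label is either \emph{directed}, of some arity $k\geq1$, or \emph{undirected}, of arity $2$. A \emph{$\Sigma$-graph} has finitely many labelled vertices and edges. A directed edge of arity $k$ is attached to a word of $k$ vertices, with repetitions allowed. An undirected edge is attached to a set of one or two vertices. Parallel edges are allowed. Morphisms preserve labels and attachments, and $\cM$ is the class of injective morphisms.
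\end{defi}

With one vertex label and one edge label of arity $2$, we obtain the finite objects of the categories $\mathbf{Graph}$ and $\mathbf{uGraph}$ of~\cite{BS}.

\begin{asm}\label{asm}
The signature $\Sigma$ is finite and has an edge label $\ell$ of arity at least $2$. We write $r$ for the largest arity, and fix a vertex label $\lambda_0$.
\end{asm}

A \emph{rule} is an isomorphism class of spans $p=(O\leftarrow K\rightarrow I)$ in $\cM$, with input $I$ and output $O$. Its vertices and edges are \emph{created} (in $O\setminus K$), \emph{preserved} (in $K$) or \emph{deleted} (in $I\setminus K$). For $\Sigma$-graphs, the construction of~\cite{BS} reads as follows.

\begin{defi}\label{def:ra}
The \emph{rule algebra} $\cR$ is the real vector space with the rules as a basis. The product $q*p$ is the sum of the composites of $q$ and $p$ along all isomorphisms between a subgraph of $I_q$ and a subgraph of $O_p$ such that:
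\begin{enumerate}[label=(\roman*)]
\item if a vertex of $I_q$ is paired with a created vertex, all edges of $I_q$ at it are paired;
\item if a vertex of $O_p$ is paired with a deleted vertex, all edges of $O_p$ at it are paired.
\end{enumerate}
The composite is obtained by gluing. It creates what either rule creates and deletes what either rule deletes, except that anything created by $p$ and deleted by $q$ is omitted.
\end{defi}

By~\cite{BS}, $\cR$ is associative and unital. Its \emph{canonical representation} $\rho$ acts on the span of the isomorphism classes $\ket{G}$ of graphs, by summing over all DPO applications of a rule along injective matches. We put $[p,q]=p*q-q*p$. The rules that create and delete an isolated vertex of label $\lambda$ are written $v_\lambda^\dag$ and $v_\lambda$, and we drop the subscript for $\lambda=\lambda_0$. Thus $[v,v^\dag]=1$.

\subsection{Oscillator coordinates}

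We attach an oscillator to each possible position of an edge, in the spirit of~\cite{Doi,Mj}. Let $\cA$ be the algebra generated by $x$, $y$ and a central element $c$, subject to $yx-xy=1$. Put $n=xy+c$ and $(n)_b=n(n-1)\cdots(n-b+1)$.

The algebra $\cA$ is the rule algebra of finite sets. Indeed, the rules $x,y,n$ that create, delete and preserve one element satisfy
\[
[y,x]=1,\qquad [n,x]=x,\qquad [y,n]=y,
\]
so $n-xy$ is central. The basis element $x^a(n)_by^d$ of $\cA$ is the rule that creates $a$, preserves $b$ and deletes $d$ elements. The rules with non-empty input span the left ideal $\cL=\cA y+\cA c$. Those with non-empty output span the right ideal $\cJ=x\cA+c\cA$.

\begin{defi}
A \emph{frame} $U$ is a finite set of labelled vertices, each declared created, preserved or deleted. It is \emph{static} if all vertices are preserved. Its \emph{input} vertices are those not created, and its \emph{output} vertices are those not deleted.

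A \emph{slot} of $U$ is an edge label together with a possible attachment in $U$. Its \emph{support} is the set of vertices involved. For a slot $s$, let $\cA_s$ be the vector space $\cA$, reduced modulo $\cL$ if $s$ meets a created vertex and modulo $\cJ$ if $s$ meets a deleted vertex. Thus $\cA_s$ is one of $\cA$, $\bR[x]$, $\bR[y]$ and $\bR$. Put $W(U)=\bigotimes_s\cA_s$.
\end{defi}

Specifying a rule on the frame $U$ amounts to specifying a rule of finite sets in each slot. This gives a linear map $W(U)\to\cR$, $w\mapsto\el{U}{w}$, and the images of these maps span $\cR$.

A \emph{monomial} is an element $\prod_sx_s^{a_s}c_s^{b_s}y_s^{d_s}$ of $W(U)$, or its image in $\cR$. Its factors $x_s,c_s,y_s$ are its \emph{letters}. For a monomial $\gamma$ in the letters $c_s$ alone, $W_\gamma(U)$ denotes the span of the monomials whose $c$-part is $\gamma$.

\begin{conv}
For distinct vertices $i,j$, the \emph{loop slot} $\ell(i)$ and the \emph{link slot} $\ell(i,j)$ have label $\ell$ and attachments $(i,\dots,i)$ and $(i,j,\dots,j)$, respectively. If $\ell$ is undirected, the attachments are $\{i\}$ and $\{i,j\}$. We put $N_i=x_{\ell(i)}y_{\ell(i)}$. A created or deleted vertex has \emph{level} $m$ if its loop slot holds $x^m$ or $y^m$, respectively.
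\end{conv}

\begin{lem}[Product formula]\label{lem:prod}
The product $\el{U}{w}*\el{U'}{w'}$ has one term for each \emph{overlap}, meaning a label-preserving partial bijection between the input vertices of $U$ and the output vertices of $U'$. To obtain this term, glue the frames and multiply $ww'$ slot by slot. Reduce modulo $\cL$ at every slot meeting a created vertex, and modulo $\cJ$ at every slot meeting a deleted vertex. Finally, omit the vertices that are both created and deleted; their slots contribute scalars.
\end{lem}
\begin{proof}
Group the summands in Definition~\ref{def:ra} by their pairing of vertices. Edges can then be paired only within a slot, and independently in different slots. The sum over pairings in one slot is the product in $\cA$. Condition (i) discards the summands that leave an input edge at a created vertex, which is reduction modulo $\cL$. Likewise, (ii) is reduction modulo $\cJ$.
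\end{proof}

All our commutator calculations use the following four consequences.
\begin{enumerate}[label=(P\arabic*)]
\item Call an overlap \emph{neutral} if it involves only preserved vertices. It occurs in both orders of multiplication and contributes $ww'-w'w$ to the commutator. Only slots supported on paired vertices can fail to commute.
\item Let a preserved vertex of the left factor be paired with a created vertex. The term vanishes if some slot at this vertex has a letter $y$ or $c$ from the left factor and no letter from the right factor. The same holds with left and right, created and deleted, and $y$ and $x$ interchanged.
\item If a deleted vertex is paired with a created one, each slot at this vertex contributes a scalar according to $y^ax^b\mapsto a!\,\delta_{ab}$. In particular, the term vanishes unless the levels agree.
\item Let the loop slot of a preserved vertex $i$ hold $f(N_i)$, possibly times a power of $c$. If $i$ is paired with a created or deleted vertex of level $m$, then $f(N_i)$ becomes the scalar $f(m)$.
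\end{enumerate}
For (P4), note that $f(xy)x^m\equiv f(m)x^m$ modulo $\cL$ and $y^mf(xy)\equiv f(m)y^m$ modulo $\cJ$.

\subsection{Three technical tools}

Let $\tau$ be the class of all slots, of all loop slots, or of all link slots. For $a\in\cA$ put
\[
P_\tau(a)=\sum_{(V,s)}\frac{1}{|\mathrm{Aut}(V,s)|}\,\el{V}{a_s}.
\]
The sum is over the finitely many isomorphism classes of static frames $V$ with a slot $s\in\tau$ of support $V$. Suppose that \emph{$U$ is static or $\tau$ is the class of loop slots}. Then Lemma~\ref{lem:prod} gives
\begin{equation}\label{eq:P}
[P_\tau(a),\el{U}{w}]=\Big\langle U;\sum_{s\in\tau}(a_sw-wa_s)\Big\rangle,
\end{equation}
where $a_sw$ is omitted at deleted vertices and $wa_s$ is omitted at created vertices.

Let $D$ and $D'$ be the operators on $W(U)$ that describe $\ad P_\tau(y)$ and $-\ad P_\tau(x)$ in~\eqref{eq:P}. On monomials of a static frame they act as
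\[
\partial=\sum_{s\in\tau}\frac{\partial}{\partial x_s}\qquad\text{and}\qquad\partial'=\sum_{s\in\tau}\frac{\partial}{\partial y_s}.
\]
The first tool lets us assume that a rule has extra edges.

\begin{lem}[Removal of factors]\label{lem:remove}
Let $U,\tau$ be as in~\eqref{eq:P}, and let $\fg\subseteq\cR$ be a Lie subalgebra containing $P_\tau(x)$ and $P_\tau(y)$. Let $f$ be the product of the $x_s$ over all $s\in\tau$ supported on output vertices, and $g$ the product of the $y_s$ over all $s\in\tau$ supported on input vertices. If $\el{U}{fW_\gamma(U)g}\subseteq\fg$, then $\el{U}{W_\gamma(U)}\subseteq\fg$.
\end{lem}
\begin{proof}
The preimage $V$ of $\fg$ in $W=W_\gamma(U)$ is stable under $D$ and $D'$. For any polynomials $F$ and $G$ in the variables of $f$ and $g$, respectively,
\begin{align*}
D(FwG)&=(\partial F)wG+F(Dw)G,\\
D'(FwG)&=Fw(\partial'G)+F(D'w)G.
\end{align*}
Hence $FWG\subseteq V$ implies $(\partial F)WG\subseteq V$ and $FW(\partial'G)\subseteq V$. Iterate, and observe that $\partial^{\deg f}f$ and $\partial'^{\,\deg g}g$ are non-zero constants.
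\end{proof}

The second tool reduces everything to static frames. Write $U^\circ$ for the static frame on the vertices of $U$. Call a monomial \emph{covered} if every output vertex meets a letter $x$ and every input vertex meets a letter $y$.

\begin{lem}[Change of frame]\label{lem:frame}
Let $\fg\subseteq\cR$ be a Lie subalgebra containing all $v_\lambda$ and $v^\dag_\lambda$, as well as $P_{\mathrm{loop}}(x)$ and $P_{\mathrm{loop}}(y)$.
\begin{enumerate}[label=(\Roman*)]
\item If $w\in W(U)$ is a covered monomial and $\el{U^\circ}{w}\in\fg$, then $\el{U}{w}\in\fg$.
\item If $\el{U^\circ}{W_\gamma(U^\circ)}\subseteq\fg$, then $\el{U}{W_\gamma(U)}\subseteq\fg$.
\end{enumerate}
\end{lem}
\begin{proof}
For a monomial $X$, the commutator $[X,v_\lambda^\dag]$ has one term for each input vertex of label $\lambda$ that meets no letter $y$ or $c$. In $\el{U^\circ}{w}$, these are exactly the vertices of label $\lambda$ that are created in $U$. Each term turns one of them from preserved into created. Taking one commutator for each created vertex of $U$ therefore converts all of them, up to a positive integer factor. Commutators $[v_\lambda,\,\cdot\,]$ convert the deleted vertices in the same way. This proves (I).

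For $\tau$ the class of loop slots, the space $fW_\gamma(U)g$ of Lemma~\ref{lem:remove} is spanned by covered monomials. So (II) follows from (I) and that lemma.
\end{proof}

The third tool is quoted from the literature. Equip $S=\bR[x_1,\dots,x_m,y_1,\dots,y_m]$ with the standard Poisson bracket.

\begin{thm}[{Special case of~\cite[Thm.~1.1]{ES}; compare~\cite{BEG}}]\label{thm:ES}
Let $g_1,\dots,g_k\in S$ be homogeneous, with the origin as their only common complex zero. Then $\sum_j\{g_j,S\}$ has finite codimension in $S$.
\end{thm}

The theorem in~\cite{ES} states that $\mathcal O_X/\{\mathcal O_Y,\mathcal O_X\}$ is finite-dimensional whenever $X\to Y$ is a finite morphism of affine varieties and $X$ is Poisson with finitely many symplectic leaves. Our version follows by taking $(g_1,\dots,g_k)\colon\mathbb C^{2m}\to\mathbb C^k$ and using $\{gg',f\}=\{g,g'f\}+\{g',gf\}$.

\section{Finite generation}\label{sec:fg}

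We first generate the rules of bounded vertex number that we shall need. To build a large rule, we attach its pieces to a newly created vertex, which we call the \emph{hub}. This produces a sum over all ways in which the pieces can overlap. The edge multiplicities at the hub record the overlap, and deleting the hub under the dangling condition selects a single summand. The method requires the pieces to commute, so edge deletions and loops are added in separate steps.

\subsection{Rules with boundedly many vertices}

Call an element of $\cR$ \emph{small} if it is a linear combination of monomials with at most $2r+3$ vertices and at most one letter $c$. There is no bound on the number of letters $x$ and $y$.

\begin{prop}\label{prop:small}
There is a finite set of rules, each with at most $2r+3$ vertices, that generates a Lie algebra containing all small elements.
\end{prop}
\begin{proof}
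Include among the generators the rules required by Lemma~\ref{lem:frame}. By part (II) of that lemma, it suffices to generate $W_\gamma(U)$ for finitely many pairs $(U,\gamma)$ with $U$ static. Fix such a pair, and let $m$ be the number of slots. Filter $W_\gamma(U)$ by the number of letters $x$ and $y$, so that the associated graded space is $S$.

Consider the power sums $\sum_sx_s^a$ and $\sum_sy_s^a$ for $3\leq a\leq m+2$. By the Vandermonde determinant, $m$ consecutive power sums of $m$ complex numbers vanish only if all the numbers vanish. So Theorem~\ref{thm:ES} applies. There is a $d$ such that every homogeneous polynomial of degree $e>d$ is a sum of Poisson brackets of these power sums with homogeneous polynomials. The latter have degree less than $e$, since $a\geq3$.

By~\eqref{eq:P}, commutators with $P_{\mathrm{all}}(x^a)$ and $P_{\mathrm{all}}(y^a)$ induce these brackets on leading terms. By induction on $e$, they generate $W_\gamma(U)$ from its finitely many monomials of degree at most $d$. Add to the generators all rules occurring in those monomials and in the elements $P_{\mathrm{all}}(x^a)$ and $P_{\mathrm{all}}(y^a)$.
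\end{proof}

\begin{conv}
For the rest of this section, $\fg$ is the finitely generated Lie algebra of Proposition~\ref{prop:small}. All auxiliary vertices, denoted $h$ or $z$, have label $\lambda_0$.
\end{conv}

\subsection{Assembling rules around a hub}

Fix an integer $M\geq1$ and put
\[
\pi(t)=\prod_{m=0}^M(t-m),\qquad\phi(t)=\prod_{m=1}^M\Big(1-\frac tm\Big),\qquad\pi_i=\pi(N_i).
\]
In this subsection, all created and deleted vertices have levels in $\{0,\dots,M\}$. By (P4), a preserved vertex carrying a positive power of $\pi_i$ cannot be paired with any of them. A preserved vertex carrying $\phi(N_i)$ can be paired with those of level $0$ only, and then $\phi(0)=1$.

\begin{defi}
Let $(i_1,\dots,i_t)$ be distinct preserved vertices, with $1\leq t\leq r$. A \emph{token} of \emph{colour} $m\in\{1,\dots,M\}$ on this tuple is an extra vertex $z$ of level $m$ whose remaining edges are $j$ edges in the slot $\ell(z,i_j)$, for each $j$. A token is either created or deleted, together with all its edges.

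A monomial is \emph{loop-free} if it has no letter $x$ or $y$ in a loop slot. A \emph{design} $T$ consists of a static frame $U$, a loop-free monomial $w\in W(U)$, and finitely many tokens on $U$. We require that each colour in use is carried by exactly one deleted token and at most one created token.

For $\mathbf k=(k_i)_{i\in U}$, let $T[\mathbf k]\in\cR$ be given by $w\prod_i\pi_i^{k_i}$ together with the tokens. The design is \emph{good} if $T[\mathbf k]\in\fg$ whenever all $k_i$ are sufficiently large.
\end{defi}

\begin{lem}\label{lem:star}
Let $U$ be static, and let $E_i,k_i\geq1$ for $i\in U$. Adjoin a deleted vertex $h$. Then $\fg$ contains the \emph{star}
\[
Y=\Big\langle U\cup\{h\};\ \prod_{i\in U}y_{\ell(h,i)}^{E_i}\,\pi_i^{k_i}\Big\rangle .
\]
\end{lem}
\begin{proof}
We use induction on $|U|$, starting from $Y=v$. Choose $i\in U$ and let $Y'$ be the star without $i$. Let $B$ be the small element with two preserved vertices $h',i$ and factor $y_{\ell(h',i)}^{E_i}\pi_i^{k_i}$.

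Neutral overlaps contribute nothing to $[Y',B]$, by (P1). Any other overlap occurs in $Y'*B$ and pairs $h$ with $i$ or with $h'$. The first choice vanishes by (P4). The second gives $Y$ if $i$ is unpaired. If $i$ is paired, it gives a star with $|U|-1$ preserved vertices, which lies in $\fg$ by induction.
\end{proof}

\begin{lem}[Assembly]\label{lem:hub}
Every design whose monomial $w$ has no letter $y$ is good.
\end{lem}
\begin{proof}
Split the design into \emph{pieces} $L_1,\dots,L_u$, as follows:
\begin{itemize}[label=$\triangleright$]
\item one piece for each letter of $w$, counted with multiplicity;
\item one piece for each colour in use, consisting of its one or two tokens;
\item one empty piece at each vertex of $U$.
\end{itemize}
Let $U_a\subseteq U$ be the set of vertices to which $L_a$ is attached, so that $|U_a|\leq2r$. Choose pairwise distinct powers of two $e(a,i)$, indexed by the pairs with $i\in U_a$.

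Define $B_a\in\cR$ as follows. Its preserved vertices are a copy of $U_a$ and one further vertex $h$. It carries the piece $L_a$ and the factor
\[
\phi(N_h)\prod_{i\in U_a}x_{\ell(h,i)}^{e(a,i)}\,\pi_i .
\]
It has at most $2r+3$ vertices and at most one letter $c$, so it is small. Hence $\fg$ contains
\[
Z_0=v^\dag,\qquad Z_a=[B_a,Z_{a-1}]\quad(1\leq a\leq u).
\]

Call a partition of $\Omega_a=\{(b,i)\mid b\leq a,\ i\in U_b\}$ \emph{admissible} if, within each block, the vertices $i$ have the same label and the indices $b$ are distinct. For such a partition $\Pi$, let $Z_\Pi\in\cR$ consist of:
\begin{itemize}[label=$\triangleright$]
\item one preserved vertex for each block $C$, carrying $\pi_C^{|C|}$;
\item the pieces $L_1,\dots,L_a$, attached to the corresponding blocks;
\item a created hub $h$ of level $0$, with $e(C)=\sum_{(b,i)\in C}e(b,i)$ edges in the slot $\ell(h,C)$.
\end{itemize}
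We claim that
\begin{equation}\label{eq:Z}
Z_a=\sum_{\Pi\text{ admissible on }\Omega_a}Z_\Pi .
\end{equation}

This holds for $a=0$. For the inductive step, consider $[B_a,Z_\Pi]$ with $\Pi$ admissible on $\Omega_{a-1}$. On preserved vertices, both factors have only polynomials in $N$ and $c$ in the loop slots, and only letters $x$ and $c$ in the other slots. These commute, so neutral overlaps contribute nothing. No token can be paired with a preserved vertex, by (P4). No token can be paired with the hub or with a token of the other factor, by (P3), because different pieces use different colours. Finally, by (P4), the hub can be paired only with the vertex $h$ of $B_a$.

The surviving overlaps thus occur in $B_a*Z_\Pi$. They pair $h$ with the hub, and pair an arbitrary subset of $U_a$ with distinct blocks of matching labels. They correspond bijectively to the admissible extensions $\Pi'$ of $\Pi$ to $\Omega_a$, and each contributes $Z_{\Pi'}$. This proves~\eqref{eq:Z}.

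The design itself corresponds to the partition $\Pi_0$ of $\Omega_u$ with blocks $C_i=\{(a,i)\mid i\in U_a\}$. Suppose $k_i>|C_i|$ for all $i$. Let $Y$ be the star on $U$ with multiplicities $e(C_i)$ and exponents $k_i-|C_i|$. By (P1), (P3) and (P4), the only contributions to $[Y,Z_\Pi]$ pair the deleted vertex of $Y$ with the hub. By (P3), every block $C$ of $\Pi$ must then be paired with some $i$ satisfying $e(C)=e(C_i)$. Uniqueness of binary expansions forces $C=C_i$. So only $\Pi_0$ contributes, through a single overlap, and
\[
[Y,Z_u]=\Big(\prod_{i\in U}e(C_i)!\Big)\,T[\mathbf k].
\]
Since $Y\in\fg$ by Lemma~\ref{lem:star}, the design is good.
\end{proof}

Next we turn deleted tokens into deleted edges. The error terms in this step are the reason for allowing created tokens.

\begin{lem}\label{lem:del}
A design is good if the number of colours in use, plus the number of letters $y$ in $w$, is at most $M$.
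\end{lem}
\begin{proof}
We use induction on the number of letters $y$ in $w$. The initial case is Lemma~\ref{lem:hub}.

Let $T$ have a letter $y_s$, and enumerate the support of $s$ as $(i_1,\dots,i_t)$. Choose an unused colour $m$. Let $T'$ be obtained from $T$ by replacing this letter with a deleted token of colour $m$ on $(i_1,\dots,i_t)$. Then $T'$ is good by induction. Let $Q$ consist of preserved copies of $i_1,\dots,i_t$, the factor $y_s\prod_j\pi_{i_j}$, and a created token of colour $m$ on this tuple. It is small.

We compute $[T'[\mathbf k],Q]$ when all $k_i\geq1$. By (P3) and (P4), a contributing non-neutral overlap pairs the two tokens of colour $m$. The multiplicities $1,\dots,t$ then force each $i_j$ to be paired with its copy. This restores the letter $y_s$.

A neutral overlap contributes only if it identifies $s$ with a slot $s'$ of $U$ that holds a letter $x$. The commutator in that slot removes one letter $x_{s'}$, and the created token of $Q$ remains. Writing $\mathbf 1_s$ for the indicator vector of the support of $s$, we obtain
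\[
[T'[\mathbf k],Q]=m!\,1!\,2!\cdots t!\;T[\mathbf k+\mathbf 1_s]+\sum_\nu\beta_\nu\,T_\nu[\mathbf k+\mathbf 1_{s_\nu}].
\]
The finitely many $\beta_\nu\in\mathbb Z$, $s_\nu$ and $T_\nu$ do not depend on $\mathbf k$. Each $T_\nu$ is a design with one deleted and one created token of colour $m$. It has one more colour than $T$ and one letter $y$ fewer, so it is good by induction. Hence $T$ is good.
\end{proof}

\begin{prop}\label{prop:loopfree}
Every loop-free monomial $w$ on a static frame $U$ lies in $\fg$.
\end{prop}
\begin{proof}
Choose $M$ at least as large as the number of letters $y$ in $w$. Lemma~\ref{lem:del}, applied without tokens, gives $\el{U}{w\prod_i\pi_i^k}\in\fg$ for some $k$. Put $d=k(M+1)$. Expanded into monomials, $\prod_i\pi_i^k$ is $\prod_ix_{\ell(i)}^dy_{\ell(i)}^d$ plus terms of lower degree in the letters $x$. Take $\tau$ to be the class of loop slots. Then $(DD')^{d|U|}$ sends $w\prod_i\pi_i^k$ to a non-zero multiple of $w$.
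\end{proof}

\subsection{Loops and the main theorem}

So far, loops have served to tell the vertices of the target rule from auxiliary vertices. Now that all loop-free monomials are available, links can take over this task.

\begin{prop}\label{prop:static}
Every monomial on a static frame $U$ with $|U|\geq3$ lies in $\fg$.
\end{prop}
\begin{proof}
Call a monomial \emph{saturated} if every link slot of $U$ holds both a letter $x$ and a letter $y$. The elements $P_{\mathrm{link}}(x)$ and $P_{\mathrm{link}}(y)$ are small. By Lemma~\ref{lem:remove}, it therefore suffices to treat saturated monomials.

A \emph{leaf} of weight $m\geq1$ at $i\in U$ is an extra vertex $z$ whose only edges are $m$ edges in the slot $\ell(z,i)$. It is either created or deleted, together with these edges. We prove that $\fg$ contains every element $T$ consisting of a saturated monomial on $U$ and finitely many leaves. The proof is by induction on the number of letters $x$ and $y$ in loop slots.

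If there are none, then $T$ is loop-free and covered. It lies in $\fg$ by Proposition~\ref{prop:loopfree} and Lemma~\ref{lem:frame}(I).

Suppose $T$ has a letter $x_{\ell(i)}$. Choose $m\geq1$ larger than all weights in $T$. Let $T'$ be obtained by replacing this letter with a created leaf of weight $m$ at $i$. By induction, $T'\in\fg$. Let $Q$ be the small element consisting of a preserved vertex $j$ with the label of $i$, the letter $x_{\ell(j)}$, and a deleted leaf $z$ of weight $m$ at $j$. The overlaps in $[Q,T']$ are as follows.
\begin{itemize}[label=$\triangleright$]
\item In $T'*Q$, a deleted leaf is paired with $j$. This vanishes by (P2), applied to the loop slot.
\item In $Q*T'$, the vertex $z$ is unpaired and $j$ is paired with a created leaf. This vanishes by (P2), applied to $\ell(z,j)$.
\item In $Q*T'$, the vertex $z$ is paired with some $a\in U$. As $|U|\geq3$, there is an unpaired $b\in U$. The term vanishes by (P2), applied to $\ell(a,b)$.
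\item In $Q*T'$, the vertex $z$ is paired with a created leaf. By (P3), this is the leaf of weight $m$, and $j$ is paired with $i$. The contribution is $m!\,T$.
\item The overlap is neutral. It contributes only if $j$ is paired with some $a\in U$. The commutator then removes a letter $y_{\ell(a)}$ from $T'$ and adds a deleted leaf at $a$. The result lies in $\fg$ by induction.
\end{itemize}
Hence $T\in\fg$. A letter $y_{\ell(i)}$ is treated by the mirror argument, which reverses all products and interchanges creation with deletion.
\end{proof}

\begin{thm}[Finite generation]\label{thm:main}
Under Assumption~\ref{asm}, there is a finite set of rules, each with at most $2r+3$ vertices, that generates $\cR$ as a Lie algebra. In particular, it generates $\cR$ as an associative algebra.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:static} and Lemma~\ref{lem:frame}(II), $\fg$ contains all monomials with at least three vertices. Suppose that it contains all monomials with $k+1$ vertices, and let $p$ be a static monomial with $k$ vertices. Then
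\[
p=[v,v^\dag*p]-v^\dag*[v,p].
\]
Both $v^\dag*p$ and $v^\dag*[v,p]$ are combinations of monomials with $k+1$ vertices, so $p\in\fg$. Lemma~\ref{lem:frame}(II) extends this to all frames with $k$ vertices. Descending through $k=2,1,0$ gives $\fg=\cR$.
\end{proof}

\begin{rem}
Finiteness of $\Sigma$ is necessary. The rules over a subsignature span a subalgebra, and finitely many rules involve only finitely many labels.
\end{rem}

\section{From finite generation to two generators}\label{sec:two}

Let $O_\bullet\in\cR$ be the sum, over all vertex labels, of the identity rule on one vertex. The operator $\rho(O_\bullet)$ counts vertices. For a rule $q=(O\leftarrow K\rightarrow I)$, put $\hat q=(I\leftarrow K\rightarrow I)$. A finite set $\mathcal Q$ of rules with rates $\kappa_q>0$ is a \emph{stochastic rewriting system}. Its Hamiltonian is
\[
H=\sum_{q\in\mathcal Q}\kappa_q\,(q-\hat q),
\]
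and $\rho(H)$ is the infinitesimal generator of the associated Markov chain~\cite{BS}.

\begin{thm}[Two generators]\label{thm:two}
There is a finite set $\mathcal Q$ of rules such that, for every choice of positive rates, $H$ and $O_\bullet$ generate $\cR$ as a Lie algebra.
\end{thm}
\begin{proof}
Let $\mathcal F$ be the set of rules in which the output, or the input, has no isolated vertex. For $\tau$ the class of loop slots, the span of $\mathcal F$ contains $P_\tau(x)$, $P_\tau(y)$ and all the spaces $\el{U}{fW_\gamma(U)g}$ of Lemma~\ref{lem:remove}. So $\mathcal F$ generates $\cR$ as a Lie algebra. By Theorem~\ref{thm:main}, some finite subset $\{p_1,\dots,p_k\}$ already does.

If the output of $p_j$ has no isolated vertex, then $[v,p_j]=0$. In this case put $q_j=(v^\dag)^{*n_j}*p_j$. This is a single rule, and $(\ad v)^{n_j}q_j=n_j!\,p_j$. Otherwise $[v^\dag,p_j]=0$, and we put $q_j=p_j*v^{*n_j}$. This is again a single rule, and $(-\ad v^\dag)^{n_j}q_j=n_j!\,p_j$. For any choice of the integers $n_j\geq0$, the set
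\[
\mathcal Q=\{v,v^\dag,q_1,\dots,q_k\}
\]
therefore generates $\cR$.

Let $b(q)$ be the number of vertices that $q$ creates minus the number that it deletes. Lemma~\ref{lem:prod} gives $[O_\bullet,q]=b(q)\,q$. Choose the $n_j$ so that the values of $b$ on $\mathcal Q$ are non-zero and pairwise distinct. Since $b(\hat q)=0$,
\[
(\ad O_\bullet)^eH=\sum_{q\in\mathcal Q}b(q)^e\kappa_q\,q\qquad(e\geq1).
\]
By the Vandermonde determinant, each $q\in\mathcal Q$ is a linear combination of these elements.
\end{proof}

Two is the least possible number of generators, since $\cR$ is not commutative.

\subsection{Comparison with the Heisenberg-Weyl algebra}

The Heisenberg-Weyl algebra is a simple domain on two generators that acts irreducibly on polynomials. Each of these properties carries over to graph rewriting. Apart from generation, the proof is the usual one for differential operators.

\begin{thm}\label{thm:simple}
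The representation $\rho$ is irreducible. Its image $\rho(\cR)$ is a simple algebra without zero divisors, generated by two elements.
\end{thm}
\begin{proof}
Disjoint union identifies the representation space with the polynomial ring in variables $z_G$, one for each connected graph $G$. The rule $(G\leftarrow\emptyset\rightarrow\emptyset)$ acts as multiplication by $z_G$. By the dangling condition, $(\emptyset\leftarrow\emptyset\rightarrow G)$ acts as $|\mathrm{Aut}(G)|\,\partial/\partial z_G$. These operators already act irreducibly.

Every term in the commutator of a rule $p$ with $(G\leftarrow\emptyset\rightarrow\emptyset)$ has fewer input vertices than $p$. So for each non-zero $A\in\rho(\cR)$ there is a largest $d$ such that some $d$-fold commutator of $A$ with variables is non-zero. This commutator commutes with all $z_G$, and hence is multiplication by a non-zero polynomial. Further commutators with derivatives reduce it to a non-zero scalar. Thus $\rho(\cR)$ is simple.

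For a linear form $f$ in the $z_G$, put $\sigma_A(f)=(\ad f)^dA/d!$. This is multiplication by a polynomial, and by polarisation it is non-zero for generic $f$. Let $A'\neq0$ have order $d'$ in the same sense. The Leibniz rule gives
\[
\frac{(\ad f)^{d+d'}(AA')}{(d+d')!}=\sigma_A(f)\,\sigma_{A'}(f),
\]
so $AA'\neq0$. The statement about generators is Theorem~\ref{thm:two}.
\end{proof}

\subsection{Consequences for stochastic mechanics}

In the exactly solved example of~\cite{BS}, repeated commutators of an observable with the Hamiltonian stay in a finite-dimensional space. Theorem~\ref{thm:two} shows how much an observable and a Hamiltonian can generate in general. Let $\langle\,\rvert$ be the functional that takes the value $1$ on every graph.

\begin{cor}
Let $H$ be as in Theorem~\ref{thm:two}.
\begin{enumerate}[label=(\Roman*)]
\item Every pattern-counting observable, and the Hamiltonian of every stochastic rewriting system over $\Sigma$, is a finite linear combination of nested commutators of $H$ and $O_\bullet$.
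\item The operators $\rho(H)$ and $\rho(O_\bullet)$ have no common invariant subspace other than zero and the whole space.
\item The numbers $\langle\,\rvert\rho(\omega)\ket{G}$, for $\omega$ a word in $H$ and $O_\bullet$, determine $G$ up to isomorphism.
\end{enumerate}
\end{cor}
\begin{proof}
Parts (I) and (II) follow from Theorems~\ref{thm:two} and~\ref{thm:simple}. For (III), the words span $\cR$, so the given numbers determine the number of embeddings of every graph into $G$. Two finite graphs that embed into each other are isomorphic.
\end{proof}

The numbers in (III) are, up to factorials, the formal Taylor coefficients of the multi-time correlators of the vertex count.

\subsection{Consequences for Sesqui-Pushout rewriting}

In SqPO rewriting, deleting a vertex also deletes all edges at it. The SqPO rule algebra $\cR^{sq}$ of~\cite{B19} has the same basis as $\cR$. For graphs, its product is obtained from Definition~\ref{def:ra} by dropping condition (ii) and treating the edges that violate it as deleted by $q$. We use this description for every signature, and write $\rho^{sq}$ for the canonical representation. A subgraph is \emph{spanning} if it contains all vertices.

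\begin{thm}\label{thm:sqpo}
The linear map
\[
\Theta(O\leftarrow K\rightarrow I)=\sum_{O'\subseteq O\text{ spanning}}(O'\leftarrow O'\cap K\rightarrow I)
\]
is an algebra isomorphism $\cR^{sq}\to\cR$. The invertible operator $\zeta\ket{G}=\sum_{G'\subseteq G\text{ spanning}}\ket{G'}$ satisfies $\zeta\,\rho^{sq}(p)=\rho(\Theta p)\,\zeta$. Consequently, $\cR^{sq}$ is generated by two elements as a Lie algebra, and Theorem~\ref{thm:simple} holds for $\rho^{sq}$.
\end{thm}
\begin{proof}
At a deleted vertex, SqPO composition replaces the content $x^a(n)_by^d$ of a slot by $y^{b+d}$. Since $(xy)_b=x^by^b$, this is reduction modulo the right ideal $\cJ'=(x-1)\cA+c\cA$. So Lemma~\ref{lem:prod} holds for $\cR^{sq}$ with $\cJ'$ in place of $\cJ$.

Let $\theta$ be the automorphism of $\cA$ that fixes $y$ and $c$ and sends $x$ to $x+1$. This is the Doi shift of statistical physics. It preserves $\cL$ and maps $\cJ'$ onto $\cJ$. Applying $\theta$ in every slot therefore gives an algebra isomorphism $\cR^{sq}\to\cR$. From $\theta(n)=n+y$ and $yn=(n+1)y$, induction on $b$ yields
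\[
\theta\big(x^a(n)_by^d\big)=\sum_{i,j}\binom ai\binom bj\,x^i(n)_j\,y^{d+b-j}.
\]
Thus each output edge is independently kept in the output or dropped from it, which is the formula for $\Theta$.

Each canonical representation is the quotient of its algebra by the left ideal spanned by the rules with non-empty input. The map $\Theta$ preserves inputs and induces $\zeta$ on these quotients. Finally, $\zeta$ is unitriangular with respect to the number of edges.
\end{proof}

\section{Conclusion and Outlook}\label{sec:concl}

The rule algebra has a basis element for every finite graph transformation, yet two of its elements generate it under commutators. Any representation, derivation or homomorphism of $\cR$ is therefore determined by its values on one Hamiltonian and one observable. The key step uses the dangling condition: deleting a vertex tests all of its edges at once, and so isolates a single overlap from the sum that defines the product.

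Three questions are left open. First, we have not shown that $\cR$ is finitely \emph{presented}. A positive answer would give a finite list of canonical commutation relations for graph rewriting. Second, the edge multiplicities in our generators come from Theorem~\ref{thm:ES}, and we give no short explicit generating set. Third, our proof uses loops and links at every vertex, so it does not cover all the categories of~\cite{BS}. It would be interesting to know whether the rule algebra of finite presheaves on an arbitrary finite category is finitely generated.

\end{document}
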